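# Almost n cops are needed to catch a fast robber on the n × n grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_R(n)$ be the number of cops needed to catch a robber of speed $R$ on the $n\times n$ grid. Balister, Bollobás, Narayanan and Shaw conjectured that $f_R(n)=n^{1-o(1)}$ for every sufficiently large fixed $R$. We prove the stronger bound $f_R(n)\ge(1-O(R^{-1/60}))\,n$ for $n\ge R$. Since $n$ cops always suffice, this determines the order of $f_R(n)$ for large $R$, and its leading constant as $R\to\infty$.

## 1. Introduction

The cops choose vertices of a graph, then the robber chooses one, and the two sides move alternately with perfect information, cops first. Each cop stays put or moves along one edge. The robber follows a cop-free walk of at most $R$ edges. The cops win if one of them reaches the robber's vertex. Let $f_R(n)$ be the least number of cops that win on the $n\times n$ grid. It is nondecreasing in $R$, and a row of cops sweeping the board gives $f_R(n)\le n$.

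**Previous results.**

- Maamoun and Meyniel [8] showed that $f_1(n)=2$ for $n\ge2$.
- Nisse and Suchan proved $f_2(n)=\Omega(\sqrt{\log n})$; see [3].
- Balister, Bollobás, Narayanan and Shaw [1] proved $f_R(n)\ge\exp(\Omega(\log n/\log\log n))$ for $R\ge10^{25}$, and $f_R(n)\le(1-\frac1{2R-1})n+O(1)$ for all $R$. They conjectured that $f_R(n)=n^{1-o(1)}$ for all sufficiently large $R$.
- Gillott [4] proved $f_2(n)=\Omega(n^{0.03})$ and $f_2(n)=O(n^{0.999})$. His lower bound is the best I know of for any fixed speed.
- For unbounded speed, Kinnersley and Townsend [5] showed that $f_\infty(n)\in\{n-1,n\}$.

We prove the conjecture of [1] in a stronger form.

**Theorem 1.** *There is an absolute constant $C$ such that, for all integers $n\ge R\ge1$,*
$$f_R(n)\ge(1-CR^{-1/60})\,n .$$

Thus $f_R(n)=\Theta(n)$ for every large fixed $R$, and $\lim_{R\to\infty}\liminf_{n\to\infty}f_R(n)/n=1$. Gillott's upper bound shows that linear growth fails at speed 2. The upper bound in [1] shows that the error term cannot be $o(1/R)$. We do not optimise the exponent $1/60$ or determine the least speed giving linear growth.

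**Method.** Our proof has parallels with two ideas in the work of Chalopin, Chepoi, Nisse and Vaxès [2] on one cop against a fast robber. The first is to argue inductively in a restricted game, where a player may pass anywhere but stops only at admissible positions. The second is the net argument behind their hyperbolicity results: along a long geodesic, the robber's speed advantage yields a surplus on every link of a net, and the surpluses eventually exceed a boundary term.

Here a position is admissible if the cops around it are sparse, and the surplus is a number of cops. We show by induction on scale that the robber can cross any box containing slightly fewer cops than its width. The cops' motion costs a small factor at each scale, which by itself would give only $n^{1-c}$. Lemma 7 recovers this loss. The robber runs alongside the wall of cops blocking him. Either he gets through, or the wall has a surplus on successive links, for which there are not enough cops.

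Multiscale safe regions appear in [1], following work of Bollobás–Leader and Kutz on the angel problem. Charging a walk to the wall it follows is in the spirit of Kloster [6] and Máthé [7]. Empty rows and columns are used as in [5]. The proof is self-contained.

## 2. Conventions and the crossing statement

Fix a sufficiently small $\varepsilon>0$ with $1/\varepsilon$ an integer, and put
$$H=\varepsilon^{-3},\quad T=\varepsilon^{-4},\quad \kappa=\varepsilon^4,\quad\theta=\varepsilon^9,\quad r_0=\varepsilon^{-40},\quad D=\varepsilon^{-60}.$$
All implied constants are absolute, and in particular independent of $\varepsilon$. The robber has speed at least $2D$. Until Section 7 the board is $\mathbb Z^2\subset\mathbb R^2$. Distances are Euclidean, $B(z,t)$ is a closed disc, and $\mu(A)$ is the number of cops currently in $A$.

**Time.** A *dash* is a cop-free walk of at most $D$ edges whose last vertex is not adjacent to a cop. All our strategies are sequences of dashes. The robber ends his turn as soon as its dashes have total length at least $D$. Such play is legal and avoids capture. He inspects the position between dashes, after the cops' reply if his turn has just ended.

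*Time* is the number of edges the robber has traversed. During time $t$ the cops move at most $1+t/D$ times. Hence:

> **(Drift)** If $w\ge\varepsilon^{-10}$, then during time $\varepsilon^{-50}w$ no cop moves farther than $2\varepsilon\theta w$.

**Admissible positions.** The robber, standing at $x$, is *$r$-calm* if $\mu(B(x,t))\le\varepsilon t$ for all $0<t\le r/2$. For $p\in\mathbb R^2$, he *holds* $(p,r)$ if he is $r$-calm and $|x-p|\le r/10$.

**Boxes.** Let $\operatorname{Box}(p,q,r)$ be the closed rectangle of width $2r$ whose axis passes through $p$ and $q$ and extends a distance $r$ beyond each. If $p=q$, any axis may be chosen. For $z\in[p,q]$, its *square at $z$* is the square of side $2r$ centred at $z$ and contained in the box. Its *capacity* $\lambda$ is $1-\varepsilon$ if the axis is parallel to a grid direction, and $1/20$ otherwise.

**Proposition 2.** *The following statement holds for every real $r\ge\varepsilon^{-2}$.*

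> **P(r).** Suppose the robber holds $(p,r)$ and $|p-q|\le Hr$. Suppose $\operatorname{Box}(p,q,r)$ contains at most $2\lambda r$ cops, its square at $p$ at most $2\varepsilon r$, and its square at $q$ at most $\varepsilon^2r$. Then he can come to hold $(q,r)$ within time $Tr$.

Nothing is assumed about cops outside the box.

## 3. Small scales

Let $Q$ be a square of side $2r$ centred at $q$, and let $Q'$ be the concentric parallel square of side $r/10$. Call $z\in Q'$ *sheltered* if $\mu(Q\cap B(z,t))\le\varepsilon t/10$ for all $t>0$.

**Lemma 3.** *If $\mu(Q)\le\varepsilon^2r$, a uniformly random point of $Q'$ is sheltered with probability $1-O(\varepsilon)$. If also $r\ge\varepsilon^{-2}$, there is a vertex at which the robber would hold $(q,r)$, both now and after one move of the cops.*

*Proof.* For $t=2^{-i}r$ with $i\ge0$, the expectation of $\mu(Q\cap B(z,t))$ is $O(\varepsilon^2t^2/r)$. So this number exceeds $\varepsilon t/20$ with probability $O(\varepsilon t/r)$. Summing over $i$ proves the first claim, since radii above $r$ are automatic.

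Let $x'$ be a vertex nearest to a sheltered point $z$. Then $|x'-q|\le r/10$. For $1\le t\le r/2$, a cop lying in $B(x',t)$ now or after one move is now in $Q\cap B(z,3t)$. There are at most $\varepsilon t$ such cops. For $t=1$ there are therefore none, which also handles $t<1$. ∎

**Lemma 4.** *P(r) holds for $\varepsilon^{-2}\le r\le r_0$, even with $2\lambda r$ replaced by $2(1+2\kappa)\lambda r$.*

*Proof.* Let $x$ be the robber's vertex, and let $x'$ be given by Lemma 3 for the square at $q$. It suffices to find a cop-free walk from $x$ to $x'$ of length $O(Hr)$. As $O(Hr)\le Tr\le D$, this is a single dash.

If the box is parallel to the grid, let $Q_p,Q_q$ be its squares at $p,q$. Otherwise let them be the grid-parallel squares of side $r$ centred at $p,q$. Each contains at most $2\varepsilon r$ cops. Call a grid path *long* if it is cop-free and has diameter at least $r/10$.

*Any two long paths in $Q_p$ are joined by a cop-free walk of length $O(r)$.* Each meets at least $r/15$ rows or at least $r/15$ columns of $Q_p$, and so meets a cop-free one. Cop-free rows and columns of $Q_p$ both exist, and every row meets every column.

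*The vertex $x$ is joined to a long path in $Q_p$ by a cop-free walk of length $O(r)$.* For $t=1,2,4,\ldots$ with $t\le r/4$, the square $x+[-t,t]^2\subset Q_p$ contains at most $2\varepsilon t$ cops. It therefore has a cop-free row and a cop-free column within distance $t/2$ of $x$. The first of these crosses contains $x$, consecutive crosses meet, and the last contains a long path.

Both assertions also hold for $Q_q$ and $x'$. It remains to find a cop-free path of length $O(Hr)$ containing long paths in both $Q_p$ and $Q_q$.

A grid-parallel box contains more than $2r-1>2(1+2\kappa)(1-\varepsilon)r$ grid lines parallel to its axis, so one is cop-free. For any other box, take the segments parallel to the axis at signed distances $3j$, where $j\in\mathbb Z$ and $|3j|\le r/4$, extending $r/8$ beyond $p$ and $q$. Follow each by a grid path within distance $\sqrt2$ of it. This gives at least $r/7>2(1+2\kappa)r/20$ disjoint paths in the box, so one is cop-free. ∎

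## 4. Corridors

**In Sections 4 and 5 we fix $s$ and assume P(r) for all $r\in[\varepsilon^{-2},s]$.**

Nearly empty boxes can be crossed much faster than P(r) promises. This will keep the time constant $T$ from growing in the induction.

**Lemma 5.** *Let $\varepsilon^{-2}\le r\le s$. Suppose the robber holds $(p,r)$, $|p-q|\le Hr$, and $\operatorname{Box}(p,q,r)$ contains at most $\varepsilon^3r$ cops. Then he can come to hold $(q,r)$ in time $O(Hr)$.*

*Proof.* Let $x_0$ be his position; we may assume $x_0\ne q$. Let $e$ be the unit vector from $x_0$ towards $q$, and put $h(z)=\langle z-x_0,e\rangle$. Let $\nu$ count only the cops initially in the box, at their current positions. We check at the end that the other cops are irrelevant.

The robber keeps a marker $z$ within distance 1 of himself, initially $z=x_0$. While $h(z)<h(q)$, he does one of the following.

- *Step.* If $\nu(B(z,4t))<\varepsilon^2t$ for all $t>0$, no cop is within $4\varepsilon^{-2}$ of $z$. He replaces $z$ by $z+e$ and dashes to a nearest vertex, in time $O(1)$.
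- *Hop.* Otherwise let $u>0$ be largest with $\nu(B(z,4u))\ge\varepsilon^2u$. Maximality forces equality, so $\varepsilon^{-2}\le u\le\varepsilon r$. He applies P(u) to $\operatorname{Box}(z,z+ue,u)\subset B(z,4u)$, and then resets $z$ to his position.

Both moves preserve $r$-calmness. Write $z$ for the old marker. After a step, a cop within $t\ge1$ of the robber was in $B(z,4t)$, and there are fewer than $\varepsilon^2t$ such cops. After a hop he is $u$-calm. A cop within $t\ge u/2$ of him was in $B(z,4\max(t,u))$, and there are at most $2\varepsilon^2t$ such cops.

A hop increases $h(z)$ by between $0.9u$ and $1.1u$, and moves $z$ sideways by at most $u/10$. Both moves take time at most $2T$ per unit increase of $h$.

Let hop $j$ have scale $u_j$ and start with $h(z)=h_j$. Let $S_j$ be the set of $\varepsilon^2u_j$ cops then in $B(z,4u_j)$, and put $I_j=[h_j-10u_j,h_j+10u_j]$. If $I_i$ and $I_j$ are disjoint, so are $S_i$ and $S_j$. Indeed, then $|h_i-h_j|\ge20\varepsilon^{-2}$, and a common cop would have travelled at least $0.6|h_i-h_j|$ in time $2T|h_i-h_j|$.

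Choosing greedily by decreasing length gives disjoint intervals $I_j$ whose triples cover $\bigcup I_j$. Their scales sum to at most $\varepsilon r$, since their cop sets are disjoint. The intervals $[h_j,h_j+0.9u_j)\subset I_j$ are all disjoint, so
$$0.9\sum_j u_j\le\Big|\bigcup_j I_j\Big|\le60\varepsilon r .$$

This holds for every initial part of the procedure. By induction, at every inspection the elapsed time is $O(Hr+T\varepsilon r)=O(Hr)$, and the robber is within $O(\varepsilon r)$ of $[x_0,q]$. Cops initially outside the box are then more than $0.8r$ from him, so they affect none of the counts above. He finishes within $O(\varepsilon r)$ of $q$. ∎

A *$w$-corridor* from $p$ to $q$ is $\operatorname{Box}(p,q,w/2)$. A *slab* is a closed subrectangle of the corridor of full width. A *wall* is a slab of length at most $Hw$ containing more than $(1-\theta)\lambda w$ cops. The robber is *parked at $p$ at scale $w$* if he holds $(p,w/100)$.

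**Lemma 6.** *Let $\varepsilon^{-10}\le w\le s$, and let $U$ be a $w$-corridor from $p$ to $q$ with $|p-q|\le\varepsilon^{-40}w$. Suppose that at a reference time $t_0$ it contains $m$ cops, its square at $q$ contains at most $\varepsilon^3w$ cops, and either*

- *(a) $U$ has no wall, or*
- *(b) $w\le r_0$ and $m\le(1+\kappa)\lambda w$.*

*Suppose also that either*

- *(i) at time $t_0$ the robber stands at $p$ and is $2w$-calm, or*
- *(ii) at time $t_0$ the square at $p$ contains at most $\varepsilon^3w$ cops, and at some time in $[t_0,t_0+\varepsilon^{-40}w]$ he is parked at $p$ at a scale in $[w/40,40w]$.*

*Then he can park at $q$ at scale $w$ in further time $O(|p-q|+\varepsilon^{-7}(w+m))$, staying within $Tw$ of $[p,q]$.*

*Proof.* Put $r=(1-\theta)w/2$. Using the position at time $t_0$, choose points $p=a_0,a_1,\ldots,a_k=q$ along $[p,q]$ as follows. If $|a_i-q|\le Hr$, take $a_{i+1}=q$. Otherwise there are at least $H/10$ disjoint squares of $U$ with centres between $Hr/2$ and $Hr$ beyond $a_i$. They lie in a slab of length at most $Hw$, so together they contain at most $2w$ cops. Let $a_{i+1}$ be the centre of one containing at most $20\varepsilon^3w\le\varepsilon^2r$ cops.

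The robber will make $k$ hops and a final correction, each taking time at most $Tr$. Everything ends by time $t_0+\varepsilon^{-50}w$, so cops move less than $w/2-r$. Hence, throughout, $\operatorname{Box}(a_i,a_{i+1},r)$ and its squares contain only cops that at time $t_0$ were in $\operatorname{Box}(a_i,a_{i+1},w/2)$ and its corresponding squares.

At the start he holds $(p,r)$, and the square of side $2r$ at $p$ contains at most $2\varepsilon r$ cops. In case (i) this follows from calmness. In case (ii) he is within $w/25\le r/10$ of $p$. Being parked gives calmness for radii up to $w/8000$, and the bound $\varepsilon^3w$ gives it for the remaining radii.

He now hops from $a_i$ to $a_{i+1}$ for each $i$. In case (a), each box contains at most $(1-\theta)\lambda w=2\lambda r$ cops, so P(r) applies. In case (b), Lemma 4 applies. He ends at a vertex $x$, holding $(q,r)$. The box $\operatorname{Box}(x,q,w/100)$ contains at most $\varepsilon^3w$ cops, so P(w/100) parks him at $q$.

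For the time bound, he uses Lemma 5 whenever $\operatorname{Box}(a_i,a_{i+1},w/2)$ contained at most $\varepsilon^3r$ cops at time $t_0$. These hops take total time $O(kHr)=O(|p-q|+Hw)$. Each point lies in at most three of the boxes, so there are $O(m/(\varepsilon^3r))$ other hops. They take total time $O(\varepsilon^{-7}m)$.

Finally, every hop, and the correction, starts within $w/20$ of $[p,q]$ and lasts at most $Tw/2$. ∎

Call a $w$-corridor *quiet* if it contains at most $\varepsilon^3w$ cops. Whatever its direction, a quiet corridor satisfies the conditions on cops in case (a)(ii) of Lemma 6.

## 5. Recovering the loss

Lemma 6 tolerates $(1-\theta)\lambda$ cops per unit width. The next lemma raises this to $(1+\theta)\lambda$.

**Lemma 7.** *Let $\varepsilon^{-11}\le W\le s$, and let $U$ be a $W$-corridor from $p$ to $q$ with $|p-q|\le\varepsilon^{-30}W$. Suppose that at time $t_0$ it contains at most $(1+\theta)\lambda W$ cops, and each of $B(p,H^2W)$ and $B(q,H^2W)$ contains at most $\varepsilon^3W$ cops. Suppose the robber is parked at $p$ at scale $W$ at some time in $[t_0,t_0+\varepsilon^{-30}W]$. Then he can park at $q$, at scale $W$ or $W/40$, in further time $O(|p-q|+\varepsilon^{-11}W)$.*

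*Proof.* Give weight $1/\lambda$ to each cop that is in $U$ at time $t_0$, and weight zero to the others. Step 5 shows that the procedure ends by time $t_0+O(\varepsilon^{-30}W)$, so no cop moves farther than $2\varepsilon\theta W$.

**Step 1: one wall contains almost all the weight.** If $U$ has no wall at time $t_0$, apply Lemma 6. Otherwise fix a wall $Z$. At time $t_0$, the set $U\setminus Z$ has weight at most $2\theta W$. In particular, every $(W/40)$-corridor inside $U\setminus Z$ is quiet at time $t_0$.

The wall has too many cops to lie inside either disc in the statement. It therefore lies between $p$ and $q$, at distance at least $H^2W/2$ from both. Choose orthonormal coordinates, called *abscissa* and *height*, such that:

- $U$ has abscissas $[0,W]$;
- $p$ is below $q$;
- $Z$ has heights within $[-HW/2,HW/2]$.

Corridors parallel to $U$ have the same capacity $\lambda$.

**Step 2: the weight is evenly spread.** For $\xi\in[W/6,5W/6]$, consider the two parts of $U$ with abscissas in $[0,\xi]$ and in $[\xi,W]$. Suppose one of them, of width $w$, has weight at most $(1-\theta)w$ at time $t_0$. The $w$-corridor in this part from height $-HW$ to height $HW$ has no wall, and its end squares miss $Z$. Quiet $(W/40)$-corridors join $p$ to its start and its end to $q$. Three applications of Lemma 6 finish the proof.

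So assume this never happens. Subtracting a left and a right part from $U$ shows that, at time $t_0$, any open interval of abscissas $J\subset[W/6,5W/6]$ carries weight at most $|J|+2\theta W$. Allowing for drift gives:

> **(E)** For every interval $J\subset[W/5,4W/5]$, the cops whose abscissa lies in $J$ at some time during the procedure have total weight at most $|J|+3\theta W$.

**Step 3: the state of the sweep.** Put $w_0=W/4$, and call the numbers $2^{-i}w_0$, $i\ge0$, *dyadic*. A state consists of a pointer $X\in[W/4,W/2]$, a height $y$ and a dyadic scale $\rho$. For dyadic $w$ define
$$p_w=(X+w/2,\;y-12Hw),\qquad q_w=(X+w/2,\;y+12Hw),$$
$$A_w=[X,X+w]\times\{h:\ 3Hw\le|h-y|\le15Hw\}.$$
The robber plays in rounds. The following will hold at the start of each round:

1. $|y|\le5Hw_0$ and $\rho\ge\min(w_0,r_0/2)$.
2. $A_w$ has weight at most $8\kappa w$ for every dyadic $w\ge\rho$.
3. The robber is parked at $p_\rho$ at scale $\rho/10$.

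Initially take $X=W/4$, $y=0$ and $\rho=w_0$. He reaches $p_{w_0}$ along a quiet $(W/40)$-corridor below $Z$. Condition 2 holds because $A_{w_0}$ is at distance at least $Hw_0$ from $Z$.

Apart from this entry and the final exit, all corridors of the sweep lie in $[W/4,4W/5]\times[-5HW,5HW]$. No cop of weight zero can reach that region.

For dyadic $w$ with $\rho\le w<w_0$, the $(w/5)$-corridors from $p_w$ to $p_{2w}$ and from $q_w$ to $q_{2w}$ lie in $A_{2w}$, so they are quiet. Call these two chains of corridors the *lower* and *upper ladders*. For dyadic $w\ge\rho$, let $U_w$ be the $w$-corridor from $p_w$ to $q_w$. Its end squares lie in $A_w$, so each contains at most $\varepsilon^3w$ cops.

**Step 4: one round.** Counts refer to the start of the round, which is also the reference time for Lemma 6 unless stated otherwise.

Call $v\in(0,1.1w_0]$ *heavy* if the cops with abscissa in $[X,X+v]$ have weight greater than $(1+\kappa)v$. By (E), a heavy $v$ satisfies $v<3\theta W/\kappa<\kappa w_0$. So there is a least dyadic $\sigma\ge\rho$ such that every heavy number is smaller than $\kappa\sigma$. In particular, $U_w$ has weight at most $(1+\kappa)w$ for all dyadic $w\ge\sigma$.

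*Escape.* Suppose that $U_w$ has no wall for some dyadic $w\ge\sigma$, or that $\sigma\le r_0$, in which case put $w=\sigma$. The robber climbs the lower ladder to $p_w$, crosses $U_w$ by case (a) or (b) of Lemma 6, and climbs the upper ladder to $q_{w_0}$.

The travel times form a geometric series. Thus a corridor of width $w'$ is entered within time $O(\varepsilon^{-7}w')$ of the start of the round, as Lemma 6 permits.

The point $q_{w_0}$ has height at least $7Hw_0$. The $(W/40)$-corridor from it to $q$ lies in $U$ above $Z$, and he crosses it with reference time $t_0$. This completes the procedure.

*Advance.* Otherwise $\sigma>r_0$, and $U_w$ contains a wall $Z_w$ for every dyadic $w\ge\sigma$.

For $w>\sigma$, the walls $Z_w$ and $Z_{w/2}$ intersect. If they did not, the abscissas $[X,X+w]$ would carry weight greater than $\frac32(1-\theta)w$, and $w$ would be heavy.

The wall $Z_\sigma$ has too much weight to lie in $A_\sigma$. It therefore contains a point of height $y'$ with $|y'-y|\le3H\sigma$. Summing the lengths of the intersecting walls gives
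$$\begin{aligned}&\text{all heights in }Z_\sigma\text{ are within }H\sigma\text{ of }y',\\&\text{all heights in }Z_w\text{ are within }2Hw\text{ of }y'\quad(w\ge\sigma).\end{aligned}\tag{1}$$
Since $Z_{w_0}$ has weight greater than $2\theta W$, it contains a cop that was in $Z$ at time $t_0$. Hence $|y'|\le5Hw_0$.

If $\sigma>\rho$, minimality of $\sigma$ gives a heavy $v\in[\kappa\sigma/2,\kappa\sigma)$, and we call the round *paid*. If $\sigma=\rho$, put $v=0$. The new state is
$$X'=X+v+\theta\sigma,\qquad y',\qquad\rho'=\sigma/2 .$$

The robber climbs the lower ladder to $p_\sigma$. He then takes the $(\sigma/20)$-corridor to $(X'+\sigma/4,\ y'-6H\sigma)$, which is the new point $p_{\rho'}$. This corridor has abscissas in $[X,X+\sigma]$ and misses $Z_\sigma$, by (1). Its weight is thus at most $(\kappa+\theta)\sigma$, so it is quiet.

This restores conditions 1 and 3. The round takes time $O(\varepsilon^{-7}\sigma)$, so each cop moves less than $\theta\sigma$ during it.

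To check condition 2, take a dyadic $w\ge\sigma/2$ and put $\bar w=\max(w,\sigma)$. Consider a cop in the new set $A_w$ at the end of the round. At the start of the round its abscissa was in $[X,X+(1+2\kappa)\bar w]$, and by (1) it was outside $Z_{\bar w}$. Since $(1+2\kappa)\bar w$ is not heavy, the total weight of such cops is at most
$$(1+\kappa)(1+2\kappa)\bar w-(1-\theta)\bar w\le4\kappa\bar w\le8\kappa w .$$

**Step 5: an escape must occur.** Consider any initial sequence of advances, each starting with $X\le W/2$. Write $v_j,\sigma_j$ for their parameters, and put
$$S=\sum v_j,\qquad\Delta=S+\theta\sum\sigma_j .$$
Thus $\Delta$ is the total displacement of the pointer, and $S\le\Delta\le W/3$.

In an unpaid round other than the first round, $\sigma$ is half its previous value. Therefore
$$\sum\sigma_j\le2w_0+2\sum_{\text{paid}}\sigma_j\le2w_0+\frac{4S}{\kappa}\le\frac{5W}{\kappa}.\tag{2}$$
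In particular, the advances take total time $O(\varepsilon^{-11}W)$. This bound holds for every initial sequence, which justifies our use of (Drift) and (E) throughout.

To each paid round assign the cops with abscissa in $[X,X+v]$ at its start. Their weight exceeds $(1+\kappa)v$. At the end of that round they are strictly to the left of the pointer. They remain so at the start of every later round, because in each round the pointer moves farther than any cop. The assigned sets are therefore disjoint.

Applying (E) to $[W/4,W/4+\Delta]$ and using (2),
$$(1+\kappa)S\le\Delta+3\theta W\le S+\frac{8\theta W}{\kappa}.$$
Thus $S\le8\theta W/\kappa^2=8\varepsilon W$, and so $\Delta\le9\varepsilon W$.

The pointer therefore never leaves $[W/4,W/2]$. Every advance moves it by at least $\theta r_0$, so after finitely many advances the robber escapes. The entry and the escape take time $O(|p-q|+\varepsilon^{-7}W)$, which gives the stated total. ∎

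## 6. Proof of Proposition 2

By Lemma 4 and induction, it suffices to prove P(r) for $r>r_0$ assuming it at all scales in $[\varepsilon^{-2},W]$, where $W=\varepsilon^{25}r$. Lemmas 6 and 7 are then available with $s=W\ge\varepsilon^{-15}$.

Choose orthonormal coordinates with $p=(0,0)$ and the second axis along the box. Let $Q_p,Q_q$ be the squares at $p,q$, and let $x$ be the robber's position. Independently and uniformly, choose
$$z_0\in Q_p',\qquad z_3\in Q_q',\qquad\xi\in[-r',r'],\quad\text{where }r'=r-2H^2W=(1-2\varepsilon^{19})r .$$
Here $Q_p',Q_q'$ are the concentric squares of side $r/10$. Let $z_1$ and $z_2$ have abscissa $\xi$ and the heights of $z_0$ and $z_3$, respectively.

We claim that, with positive probability, all the following hold at the present time.

- **(A)** Each of the $W$-corridors from $x$ to $z_0$, from $z_0$ to $z_1$, and from $z_2$ to $z_3$ contains at most $W/100$ cops.
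- **(B)** The point $z_3$ is sheltered in $Q_q$.
- **(C)** The $W$-corridor from $z_1$ to $z_2$ contains at most $(1+\theta)\lambda W$ cops.
- **(D)** Each disc $B(z_i,H^2W)$ contains at most $\varepsilon^3W$ cops.

The corridor from $x$ to $z_0$ lies in $B(x,r/2)$. A cop at distance $d\ge2W$ from $x$ lies in it with probability $O(W/d)$. By calmness, the disc $B(x,2W)$ and each of $O(\log(1/\varepsilon))$ dyadic annuli contribute $O(\varepsilon W)$ to the expected count. That expectation is therefore $O(\varepsilon\log(1/\varepsilon))W$.

The other two corridors in (A) lie in the horizontal strips of width $W$ centred on $z_0$ in $Q_p$ and on $z_3$ in $Q_q$. Each strip contains $O(\varepsilon W)$ cops in expectation. By Markov's inequality and Lemma 3, (A) and (B) hold on an event of probability at least $1/2$ that depends only on $z_0,z_3$.

The part of the box with abscissas in $[\xi-W/2,\xi+W/2]$ contains the corridor in (C). Its expected number of cops is at most
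$$2\lambda r\cdot\frac{W}{2r'}\le(1+3\varepsilon^{19})\lambda W .$$
By Markov's inequality, (C) holds on an event of probability at least $\theta/2$ that depends only on $\xi$. So (A), (B) and (C) hold together with probability at least $\theta/4$.

Each disc in (D) lies in $Q_p$ or $Q_q$. Its expected number of cops is
$$O\big(\varepsilon r\cdot H^4W^2/r^2\big)=O(\varepsilon^{14}W).$$
Hence (D) fails with probability $O(\varepsilon^{11})<\theta/4$. This proves the claim.

Fix such a choice. The robber travels $x\to z_0\to z_1\to z_2\to z_3$, with the present as reference time throughout. The corridors in (A) have no walls. He uses Lemma 6(i) for the first leg, Lemma 6(ii) for the second and fourth, and Lemma 7 for the third. The total time is
$$O(Hr+\varepsilon^{-11}W)=O(Hr)\le Tr=\varepsilon^{-29}W,$$
so all lengths and delays are within the ranges those lemmas allow.

He ends parked at $z_3$ at scale $W$. In particular he is within $r/10$ of $q$, and the calmness inequality holds for radii up to $W/200$. For $W/200\le t\le r/2$, every cop within distance $t$ of him was initially in $Q_q\cap B(z_3,2t)$, by (Drift). By (B) there are at most $\varepsilon t$ such cops. So he holds $(q,r)$. ∎

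Lemma 6 now holds for every $w\ge\varepsilon^{-10}$.

## 7. Proof of Theorem 1

We show that for $n\ge\varepsilon^{-20}$, a robber of speed $2D$ evades any team of at most $(1-4\varepsilon)n$ cops on the $n\times n$ grid.

Put $k=\varepsilon^{-7}$ and $W=\lfloor n/(k+4T)\rfloor$. Then $W\ge\varepsilon^{-10}$ and $kW\ge(1-\varepsilon)n$, so there are at most $(1-3\varepsilon)kW$ cops. In the centre of the board take a $k\times k$ array of square *cells* of side $W$, with boundaries at half-integer coordinates. The array is farther than $TW$ from the boundary of the board. A *lane* is a row or column of cells.

At a given time, call a cell *bad* if the concentric square of side $3W$ contains more than $\varepsilon^3W$ cops. There are at most $9k\varepsilon^{-3}$ bad cells. Call a lane *good* if it contains at most $(1-2\varepsilon)W$ cops and at most $\varepsilon^{-5}$ bad cells.

In each direction, at most $(1-\varepsilon)k$ lanes fail the first condition and at most $9\varepsilon^2k$ fail the second. So there are always at least $\varepsilon k/2>\varepsilon^{-5}+1$ good lanes in each direction. A $W$-corridor along a good lane has no wall.

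The robber maintains the following at times $t_1,t_2,\ldots$:

> At time $t_i$ he is parked at scale $W$ at the centre of a cell $C_i$ in a lane $L_i$. At time $t_{i-1}$, the lane $L_i$ was good and $C_i$ contained at most $\varepsilon^3W$ cops. Moreover, $t_i-t_{i-1}=O(\varepsilon^{-7}W)$.

Let $t_0$ refer to the cops' initial placement, and $t_1$ to the position after their first move. The robber chooses a good lane $L_1$ and a cell $C_1$ in it that is not bad. Lemma 3, with $r=W/100$, supplies his starting vertex.

At time $t_i$ he chooses a currently good lane $L_{i+1}$ perpendicular to $L_i$. By the count above, he can choose it to meet $L_i$ in a cell $C_{i+1}\ne C_i$ that was not bad at time $t_{i-1}$. By (Drift), $C_{i+1}$ contains at most $\varepsilon^3W$ cops at time $t_i$.

Apply case (a)(ii) of Lemma 6 along $L_i$, with reference time $t_{i-1}$. He parks at the centre of $C_{i+1}$ in time $O(kW+\varepsilon^{-7}W)=O(\varepsilon^{-7}W)$, without leaving the board. This restores the invariant. Each such phase takes positive time, so he evades the cops forever.

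For large $R$, take $\varepsilon=1/\lfloor(R/2)^{1/60}\rfloor$. Then $R\ge2D$, and $n\ge R$ implies $n\ge\varepsilon^{-20}$. Hence
$$f_R(n)\ge(1-4\varepsilon)n\ge(1-CR^{-1/60})n .$$
Enlarging $C$ makes the inequality trivial for the remaining values of $R$. ∎
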